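\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A short proof of the domination theorem for $\{0,1\}$-TSP]
{A short proof of the domination theorem for $\{0,1\}$-instances of the
travelling salesman problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"uhn, Osthus and Patel showed that, for any $\{0,1\}$-weighting of the
edges of $K_n$, a deterministic $O(n^5)$-time algorithm finds a Hamilton cycle
which is beaten by at most a $6n^{-1/28}$ proportion of all Hamilton cycles.
We give a short, self-contained proof of this theorem, which also reduces the
proportion to $75/n$ and the running time to $O(n^4)$. The algorithm combines
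the Bondy--Chv\'atal closure with a greedy matching, and its analysis needs
only Chebyshev's inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When an optimal solution to a problem is too hard to find, one can still ask
for a solution which few others improve upon. This way of judging an algorithm
is known as \emph{combinatorial dominance}. Glover and Punnen~\cite{GP}
proposed it for the travelling salesman problem, which is also our subject.

\subsection{Travelling salesman problem}

An instance $(n,w)$ of the \emph{travelling salesman problem (TSP)} consists of
an integer $n\geq 3$ and a real weight $w(e)$ on each edge $e$ of the complete
graph $K_n$. The task is to find a Hamilton cycle of least total weight. If
every weight is $0$ or $1$, we speak of a \emph{$\{0,1\}$-instance}. This case
is already NP-hard, since it includes deciding whether a graph is Hamiltonian.

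\subsection{TSP and combinatorial dominance}

An algorithm has \emph{domination ratio at least $1-\varepsilon$} for $(n,w)$
if it returns a Hamilton cycle $H^*$ such that at most an $\varepsilon$
proportion of the Hamilton cycles of $K_n$ are strictly lighter than $H^*$.
All algorithms in this paper are deterministic.

For arbitrary weights, Gutin and Yeo~\cite{GY02} obtained the ratio $1/(n-1)$
in polynomial time. The ratio $1/2-o(1)$ follows from their work in~\cite{GY01}
and a Hamilton decomposition theorem of K\"uhn and Osthus~\cite{KO}. For
$\{0,1\}$-instances, K\"uhn, Osthus and Patel reached a ratio tending to one.

\begin{thm}[\cite{KOP}]\label{thm:KOP}
A domination ratio of at least $1-6n^{-1/28}$ can be achieved in time $O(n^5)$
on all $\{0,1\}$-instances $(n,w)$ of TSP.
\end{thm}

Their proof, the only one we are aware of, divides the instances into three
classes and gives an algorithm for each. The first class is handled with
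minimum weight matchings, the method of conditional expectations, the
Erd\H{o}s--Gallai theorem and Freedman's martingale inequality. The other two
need a stability result for matchings, maximum double matchings and an
algorithmic form of Dirac's theorem with prescribed edges.

We prove the following stronger statement with a single algorithm, using none
of these results.

\begin{thm}\label{thm:main}
A domination ratio of at least $1-75/n$ can be achieved in time $O(n^4)$ on all
$\{0,1\}$-instances $(n,w)$ of TSP.
\end{thm}

This implies Theorem~\ref{thm:KOP} for every $n$. Indeed, if $n\geq 75$ then
$75/n\leq(75/n)^{1/28}\leq 6n^{-1/28}$, and if $n<75$ then both lower bounds on
the ratio are negative.

\subsection{Combinatorial dominance and the closure}

Let $G$ be the graph formed by the edges of weight zero, and suppose that we
want a Hamilton cycle of $K_n$ with at least $r$ edges in $G$. For this purpose
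nothing changes if we join two vertices of $G$ whose degrees sum to at least
$r$, so we do this for as long as possible. Our main observation is that, in
the resulting graph, either a greedy construction reaches the target $r$ or
almost every Hamilton cycle misses it.

This closure operation and its algorithmic use are due to Bondy and
Chv\'atal~\cite{BC}; see also Jansen, Kozma and Nederlof~\cite{JKN}. In
particular, Lemma~\ref{lem:switch} below is a known fact which we reprove for
completeness. It appears in the language of linear forests in the work of Wang
and Yang~\cite{WY} and of Ning and Wang~\cite{NW} on Tur\'an numbers. To analyse
the closed graph we look at the non-neighbours of a vertex of large degree, as
in the proof of Chv\'atal's degree condition for Hamiltonicity~\cite{Chv}. Two
further ideas are already present in~\cite{KOP}: giving each vertex of high
degree two edges of weight zero, and using the vertices of a matching as a
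vertex cover. What we add is the application of the closure to dominance,
through the tail bound in Lemma~\ref{lem:barrier}.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:alg} describes the
algorithm. Section~\ref{sec:var} contains the one probabilistic estimate we
need, which we apply in Section~\ref{sec:01} to prove Theorem~\ref{thm:main}.
Section~\ref{sec:conc} discusses what is left open.

\section{Preliminaries}\label{sec:prelim}

Let $K_n=(V_n,E_n)$. A \emph{tour} is a Hamilton cycle of $K_n$. The letter $H$
on its own always denotes a uniformly random tour. For a graph $G$, we write
$e(G)$ for its number of edges and $\deg_G(v)$ for the degree of a vertex $v$.
Thus $e(T\cap G)$ is the number of edges of a tour $T$ which lie in $G$.
Vertices described as non-adjacent are understood to be distinct. Given
$f:E_n\to\mathbb{R}$ and $G\subseteq K_n$, we set $f(G):=\sum_{e\in E(G)}f(e)$.

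We regard a matching as a set of edges, and call it \emph{maximal} if no edge
can be added to it. A maximal matching can be found greedily in time $O(n^2)$,
and every edge of the graph meets one of its vertices.

\section{An algorithm}\label{sec:alg}

We first show how to undo one step of the closure.

\begin{lem}\label{lem:switch}
Let $G$ be a graph on $V_n$, let $r$ be an integer, and let $u,v$ be
non-adjacent vertices with $\deg_G(u)+\deg_G(v)\geq r$. Given a tour $T$ with
at least $r$ edges in $G+uv$, we can find in time $O(n)$ a tour with at least
$r$ edges in $G$.
\end{lem}

\begin{proof}
We may assume that $uv\in E(T)$ and $e(T\cap G)=r-1$, since otherwise $T$
itself will do. Orient $T$ so that $v$ follows $u$, and write $x^+$ for the
successor of $x$. If $g$ is the indicator function of $E(G)$, then
\[
\sum_{x\neq u}\bigl(g(ux)+g(vx^+)-g(xx^+)\bigr)
=\deg_G(u)+\deg_G(v)-(r-1)>0.
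\]
Find a vertex $x$ whose term is positive. The terms with $x=v$ or $x^+=u$ are
zero, so the edges $uv$ and $xx^+$ are disjoint. Reversing the segment of $T$
from $v$ to $x$ replaces these two edges by $ux$ and $vx^+$. This gives a tour
with more edges in $G$ than $T$ has.
\end{proof}

The next definition describes the graphs on which our search for a tour stops.

\begin{defn}\label{def:barrier}
Let $0\leq r\leq n$ be an integer, let $F$ be a graph on $V_n$, and let $D$ be
the set of vertices of degree $n-1$ in $F$. We call $F$ an
\emph{$r$-barrier} if
\begin{enumerate}
\item[(i)] $\deg_F(u)+\deg_F(v)<r$ for all non-adjacent vertices $u,v$ of $F$;
and
\item[(ii)] $F-D$ has a maximal matching $M$ with $2|D|+|M|<r$.
\end{enumerate}
\end{defn}

Some tours may have $r$ edges in an $r$-barrier, but we shall see in
Section~\ref{sec:01} that such tours are rare.

\begin{lem}\label{lem:search}
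Given a graph $G$ on $V_n$ and an integer $0\leq r\leq n$, we can find in time
$O(n^3)$ either a tour with at least $r$ edges in $G$, or an $r$-barrier
$F\supseteq G$.
\end{lem}

\begin{proof}
Starting from $G$, repeatedly join two non-adjacent vertices whose current
degrees sum to at least $r$, until no such pair is left. The resulting graph
$F$ satisfies~(i). Let $D$ be its set of vertices of degree $n-1$, and find a
maximal matching $M$ of $F-D$. If $2|D|+|M|<r$, output $F$.

Suppose instead that $2|D|+|M|\geq r$. We construct a tour with at least $r$
edges in $F$. If $D=V_n$, any tour will do. Otherwise, the edges of $M$ and the
unmatched vertices of $F-D$ partition $V_n\setminus D$ into $p\geq1$ paths.
Arrange these paths in a cyclic order, leaving $p$ gaps between them. If
$|D|<p$, put the vertices of $D$ into distinct gaps. The resulting tour
contains $M$ and $2|D|$ edges meeting $D$, all of which lie in $F$. If
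$|D|\geq p$, distribute $D$ so that every gap receives a vertex. Then all
$n\geq r$ edges of the tour lie in $F$.

Now remove the added edges from $F$ in reverse order, applying
Lemma~\ref{lem:switch} at each removal. This produces a tour with at least $r$
edges in $G$.

To construct $F$ efficiently, maintain the degrees and a list of the pairs
eligible to be joined. A pair stays eligible until it is joined, and adding
$uv$ affects only the $O(n)$ pairs which contain $u$ or $v$. Hence each of the
$O(n^2)$ additions and removals takes time $O(n)$. Everything else takes time
$O(n^2)$.
\end{proof}

Our algorithm for a $\{0,1\}$-instance $(n,w)$, which we call the
\emph{closure algorithm}, is as follows.
\begin{enumerate}
\item[1.] Form the graph $G$ on $V_n$ whose edges are those of weight zero.
($O(n^2)$ time)
\item[2.] Apply Lemma~\ref{lem:search} to $G$ with $r=n,n-1,\ldots,0$ in turn,
and output the first tour found. ($O(n^4)$ time)
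\end{enumerate}
By~(ii) there is no $0$-barrier, so a tour is always found.

\section{A variance estimate}\label{sec:var}

The following consequence of Chebyshev's inequality will be applied to two
auxiliary weightings in the next section.

\begin{lem}\label{lem:tail}
Let $t>0$, and suppose that $f:E_n\to[0,\infty)$ satisfies
\begin{equation}\label{eq:hyp}
f(K_n)\leq\tfrac38\,t(n-1)
\qquad\text{and}\qquad
\sum_{e\in E_n}f(e)^2\leq 2t^2.
\end{equation}
Then $\Prob(f(H)\geq t)\leq 75/n$.
\end{lem}

\begin{proof}
We may assume that $n\geq 75$. Of the $(n-1)!/2$ tours, $(n-2)!$ contain a
given edge, $(n-3)!$ contain two given edges with a common vertex, and
$2(n-3)!$ contain two given disjoint edges. Hence
\[
\mu:=\E(f(H))=\frac{2f(K_n)}{n-1}\leq\frac{3t}{4}
\]
and, since $f$ is non-negative,
\[
\E(f(H)^2)\leq\frac{2}{n-1}\sum_{e\in E_n}f(e)^2+\frac{4f(K_n)^2}{(n-1)(n-2)}
\leq\frac{4t^2}{n-1}+\frac{n-1}{n-2}\,\mu^2.
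\]
It follows that
\[
\Var(f(H))\leq\frac{4t^2+\mu^2}{n-2}\leq\frac{73t^2}{16(n-2)}.
\]
As $t-\mu\geq t/4$, Chebyshev's inequality gives
$\Prob(f(H)\geq t)\leq 73/(n-2)\leq 75/n$.
\end{proof}

\section{$\{0,1\}$-weightings}\label{sec:01}

It remains to show that few tours reach a target which the closure algorithm
has abandoned.

\begin{lem}\label{lem:barrier}
If $F$ is an $r$-barrier, then $\Prob(e(H\cap F)\geq r)\leq 75/n$.
\end{lem}

\begin{proof}
Let $D$ and $M$ be as in Definition~\ref{def:barrier}. Since $2|D|<r\leq n$, we
have $D\neq V_n$. Choose a vertex $v\in V_n\setminus D$ for which $\deg_F(v)$
is largest, let $L$ be the set of vertices non-adjacent to $v$, and set
\[
m:=|L|=n-1-\deg_F(v)\geq1.
\]
Note that $L\cap D=\emptyset$. By Lemma~\ref{lem:tail}, it suffices to find
$t>0$ and $f\geq0$ satisfying~\eqref{eq:hyp} such that $e(H\cap F)\geq r$
implies $f(H)\geq t$.

\medskip\noindent
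\textbf{Case 1.} $m\leq(n-1)/2$.

\smallskip\noindent
Set $k:=r-1-\deg_F(v)=m-(n-r)$. By~(i), every vertex of $L$ has degree at most
$k$ in $F$. In particular $0\leq k\leq m$. Let $t:=m+k$ and $f:=f_1+f_2$, where
$f_1$ is the indicator function of the edges of $K_n$ with both ends in $L$,
and $f_2$ is that of the edges of $F$ with at least one end in $L$.

Exactly $2m-f_1(H)$ edges of $H$ meet $L$, and exactly $2m-f(H)$ of these lie
outside $F$. So if $e(H\cap F)\geq r$, then $2m-f(H)\leq n-r=m-k$, that is,
$f(H)\geq t$.

To check~\eqref{eq:hyp}, we use $k\leq m\leq(n-1)/2$ to obtain
\[
f(K_n)\leq\tfrac12m^2+mk\leq\tfrac34\,mt\leq\tfrac38\,t(n-1).
\]
Since $f\leq2$ and $m\leq t$, we also have
$\sum_e f(e)^2\leq 2f(K_n)\leq\frac32mt\leq2t^2$.

\medskip\noindent
\textbf{Case 2.} $m\geq n/2$.

\smallskip\noindent
Let $F':=F-D$, let $f$ be the indicator function of $E(F')$, and let
$t:=r-2|D|$. By~(ii) we have $0\leq|M|<t\leq n$. At most $2|D|$ edges of $H$
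meet $D$, so $e(H\cap F)\geq r$ implies $f(H)\geq t$.

Deleting $D$ lowers each remaining degree by exactly $|D|$. So by~(i), any two
non-adjacent vertices of $F'$ have degree sum at most $t-1$ in $F'$. By the
definition of $D$, every vertex of $F'$ belongs to such a pair, and therefore
has degree at most $t-1$ in $F'$. Moreover, each $x\in L$ is non-adjacent to
$v$ and satisfies $\deg_{F'}(x)\leq\deg_{F'}(v)$, so
$\deg_{F'}(x)\leq(t-1)/2$. Summing the degrees and using $m\geq n/2$ and
$t\leq n$, we obtain
\[
f(K_n)=e(F')\leq\tfrac12(t-1)\left(n-\tfrac12m\right)
\leq\tfrac38(t-1)n\leq\tfrac38\,t(n-1).
\]
Finally, every edge of $F'$ meets one of the $2|M|$ vertices of $M$, so
\[
\sum_{e\in E_n}f(e)^2=e(F')\leq2|M|(t-1)\leq2t^2.
\]
Thus~\eqref{eq:hyp} holds in this case too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the closure algorithm, which takes time $O(n^4)$. Let $H^*$ be its output
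and let $r$ be the value at which $H^*$ was found, so that $w(H^*)\leq n-r$. If
$r=n$, then $H^*$ has weight zero and is optimal. Otherwise the previous
application of Lemma~\ref{lem:search} returned an $(r+1)$-barrier
$F\supseteq G$. Every tour lighter than $H^*$ has at least $r+1$ edges in $G$,
and hence in $F$. By Lemma~\ref{lem:barrier},
\[
\Prob\bigl(w(H)<w(H^*)\bigr)\leq\Prob\bigl(e(H\cap F)\geq r+1\bigr)
\leq\frac{75}{n}.\qedhere
\]
\end{proof}

\section{Concluding remarks and an open problem}\label{sec:conc}

Two further results of~\cite{KOP}, which we have neither used nor reproved, put
Theorem~\ref{thm:main} in context. If the proportion of edges of weight one is
bounded away from $0$ and $1$, then a domination ratio exponentially close to
one can be achieved in polynomial time. On the other hand, under the
Exponential Time Hypothesis there is a constant $C$ such that no
polynomial-time algorithm achieves $1-\exp(-(\log n)^C)$ on all
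$\{0,1\}$-instances. It would be interesting to determine where the best ratio
attainable in polynomial time lies between this bound and $1-75/n$.

Since only the ordering of the tours matters, Theorem~\ref{thm:main} holds
whenever the weights take two values, and in particular for $\{1,2\}$-TSP. Our
proof relies on describing the instance by a single graph, and it does not
address the question in~\cite{KOP} of achieving the ratio $1-o(1)$ for
arbitrary weights.

\end{document}
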